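\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prp}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{The Sperner Property for Abelian $p$-Groups\\ with a Small Cyclic Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which finite abelian $p$-groups with a cyclic direct factor of order $p$ or $p^2$ have a subgroup lattice with the Sperner property.
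There is no restriction on the prime, the rank or the exponent.
In particular the subgroup lattices of $(\Z/p^a)^{2m}\times\Z/p$ and $(\Z/p^a)^{2m}\times\Z/p^2$ are Sperner for all $a$, $m$ and $p$.
The same criterion decides the question for all abelian $p$-groups of exponent at most $p^3$.
The proofs construct fractional matchings between consecutive levels of the lattice, and use its self-duality to complete the matching in the middle.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $R$ be a discrete valuation ring with uniformizer $\pi$ and finite residue field $k$ of order $q$.
By a module we mean an $R$-module of finite length.
For $R=\Z_p$ these are the finite abelian $p$-groups, and for $R=k[[x]]$ they are finite vector spaces with a nilpotent operator.
We write $\ell(M)$ for the length of $M$ and $M[\pi^v]$ for the kernel of $\pi^v$ on $M$.
The number of lines in $k^j$ is denoted by $[j]\coloneqq (q^j-1)/(q-1)$.

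The \emph{type} of $M$ is the partition $\lambda=(\lambda_1\geq\dots\geq\lambda_r>0)$ such that $M\cong\bigoplus_i R/\pi^{\lambda_i}$, and $\rk(M)\coloneqq r$ is its \emph{rank}.
Repeated parts are written with exponents, and $\lambda'$ is the conjugate partition.
A module of type $(a^r)$ is called \emph{homocyclic}.
Let $\cL(M)$ be the lattice of submodules of $M$, and let $\cL_j(M)$ be the set of submodules of length $j$.
The lattice is \emph{Sperner} if no antichain is larger than the largest of the levels $\cL_j(M)$.

The property is named after Sperner's theorem on the subsets of a finite set \cite{Sperner}.
Its analogue for subspaces, which is the case $\lambda=(1^r)$, is classical, see \cite{Engel}.
For general $\lambda$ the sizes of the levels are given by a formula of Birkhoff \cite{Birkhoff}.
Butler proved that they form a unimodal sequence \cite{Butler}, and Takegahara derived this from recurrences of Stehling \cite{Takegahara,Stehling}.
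The question of the Sperner property for subgroup lattices is raised in Stanley's survey \cite{Stanley}.
The closest result we know of in the literature is due to Wang \cite{Wang}, who showed that the subgroup lattice of $(\Z/p^a)^r$ is Sperner, and even strongly Sperner, once $p$ exceeds a bound depending on $a$ and $r$.

Outside the homocyclic case the property can fail.
Already for the type $(2,1)$ there is an antichain with $2q$ elements, while the largest level has $q+1$.
Moreover the number of ways to enlarge a submodule is no longer determined by its type.
We measure how far $\lambda$ is from being homocyclic by
\[
\delta(\lambda)\coloneqq(\lambda_1+\dots+\lambda_m)-(\lambda_{m+1}+\dots+\lambda_{2m}),\qquad\text{where } m\coloneqq\lfloor r/2\rfloor .
\]
If $r$ is odd, the smallest part does not enter this expression.
Our main result is the following classification.

\begin{restatable}{theorem}{smallfactor}
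\label{thm:main}
Let $M$ be a non-zero module of type $\lambda$ and rank $r$, and assume $\lambda_r\leq 2$.
Then $\cL(M)$ is Sperner if and only if one of the following holds.
\begin{enumerate}[$(i)$]
\item $\delta(\lambda)=0$.
\item $\delta(\lambda)=1$, the rank $r$ is odd, and $\lambda_r=1$.
\end{enumerate}
\end{restatable}

The substance of the theorem lies in odd rank, where the Sperner types are
\[
(a^{2m},1),\qquad (a+1,a^{2m-1},1),\qquad (a^{2m-1},a-1,1),\qquad (a^{2m},2).
\]
In particular the answer does not depend on $q$.
A module annihilated by $\pi^3$ either satisfies the hypothesis or is homocyclic, and with one more case we obtain the next result.

\begin{restatable}{theorem}{smallexponent}
\label{thm:exponent}
Let $M$ be a non-zero module with $\pi^3M=0$.
Then $\cL(M)$ is Sperner if and only if its type satisfies $(i)$ or $(ii)$ of Theorem~\ref{thm:main}.
\end{restatable}

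For the type $(a^{2m},1)$ the two middle levels have the same size, so the Sperner property requires a perfect matching between them.
We deduce it from the following statement, in which the type of $H$ is arbitrary.

\begin{restatable}{theorem}{matching}
\label{thm:matching}
Let $M=H\oplus C$, where $\rk(H)=2m\geq 2$ and $C$ is simple.
To each submodule $Y$ of $M$ with $\rk(Y\cap H)>m$ one can assign a maximal submodule of $Y$, in such a way that the assignment is injective.
\end{restatable}

We do not obtain a classification of all Sperner types.
In odd rank with $\lambda_r\geq3$ and $\lambda_1\geq4$ we only prove necessary conditions.

The paper proceeds as follows.
In Section~\ref{sec:lattices} we count the covering relations of $\cL(M)$ and reduce the Sperner property to the existence of certain edge weights, which we call flows.
Section~\ref{sec:obstructions} contains two obstructions, which give the necessity of our conditions.
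In Section~\ref{sec:uniform} we introduce a uniform weighting and treat the cases where it is already a flow.
It is corrected in Section~\ref{sec:one} for a summand of length one, which proves Theorem~\ref{thm:matching}, and in Section~\ref{sec:two} for a summand of length two.
Theorems~\ref{thm:main} and~\ref{thm:exponent} are deduced in Section~\ref{sec:classification}.

\section{Submodule Lattices}
\label{sec:lattices}

Throughout, $M$ has type $\lambda$, length $n$ and rank $r\in\{2m,2m+1\}$.
If $r=1$ the lattice is a chain and $\delta(\lambda)=0$, so we assume $m\geq1$.

\subsection{Counting Edges}

An \emph{edge} is a pair $(Y,N)$ of submodules of $M$ such that $N$ is a maximal submodule of $Y$.
We also call $Y$ a \emph{cover} of $N$.
Let $v$ be minimal with $Y[\pi^v]\not\subset N$.
If $N$ has type $\nu$, then $\ell(N[\pi^j])=\nu_1'+\dots+\nu_j'$ for all $j$.
Hence the diagram of the type of $Y$ arises from that of $\nu$ by adding one box in column $v$.
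We call $v$ the \emph{column} of the edge, and the row of the added box its \emph{row}.

For $v\geq0$ let $T_v(N)$ be the image of $N[\pi^v]$ in $N/\pi N$.
Its dimension is the number of parts of $\nu$ that are at most $v$.

\begin{lemma}
\label{lem:count}
Let $N\subset M$ have type $\nu$ and rank $s$.
\begin{enumerate}[$(i)$]
\item Exactly $[\nu'_{v+1}]$ maximal submodules of $N$ give an edge of column greater than $v$.
\item The covers of $N$ of column $1$ have rank $s+1$. They correspond to the lines in $M[\pi]/N[\pi]$.
\item Any other cover $Y$ has rank $s$, and $\pi Y/\pi N$ is a line in $N/\pi N$, called the \emph{direction} of $Y$. The column of $(Y,N)$ is the least $v$ such that the direction lies in $T_{v-1}(N)$.
\item A line is a direction if and only if it is spanned by the class of some $\pi x\in N\cap\pi M$. There are then exactly $q^{r-s}$ covers with this direction, namely the modules $N+R(x+z)$, where $z$ runs through representatives of $M[\pi]/N[\pi]$.
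\end{enumerate}
\end{lemma}

\begin{proof}
The submodules in $(i)$ correspond to the hyperplanes of $N/\pi N$ containing $T_v(N)$.

Let $Y=N+Rx$ be a cover.
Then $Y[\pi^v]\not\subset N$ holds if and only if $\pi^v(x-y)=0$ for some $y\in N$, that is, if and only if $\pi x\in\pi N+N[\pi^{v-1}]$.
This gives $(iii)$.
For $v=1$ we may take $x\in M[\pi]$, which gives $(ii)$.

Finally let $\pi x\in N\setminus\pi N$.
Then $N+Rx$ is a cover.
If $N+Rx'$ has the same direction, we can multiply $x'$ by a unit and subtract an element of $N$ to arrange $\pi x'=\pi x$.
Thus $x'=x+z$ with $z\in M[\pi]$.
If $z$ and $z'$ give the same cover, then $x+z-\gamma(x+z')\in N$ for a unit $\gamma$.
Multiplying by $\pi$ shows $\gamma\equiv1$ modulo $\pi$, and so $z-z'\in N[\pi]$.
\end{proof}

\begin{defn}
An edge is \emph{low} if its row is greater than $m$.
We speak accordingly of low covers and low maximal submodules.
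If a submodule has rank $m+1$ and type $\nu$, we call $\nu_{m+1}$ its \emph{last part}.
\end{defn}

\begin{lemma}
\label{lem:rows}
Let $N\subset M$ have type $\nu$ and rank $m+b$, where $b\geq0$.
\begin{enumerate}[$(i)$]
\item $N$ has at least $q^m[b]$ low maximal submodules. A cover of the same rank is low if and only if its direction lies in $T_{\nu_m-1}(N)$, and this space has dimension at most $b$.
\end{enumerate}
Now let $b=1$ and $h\coloneqq\nu_{m+1}$.
\begin{enumerate}[$(i)$]
\setcounter{enumi}{1}
\item If $\nu_m>h$, then $N$ has exactly $q^m$ low maximal submodules and at least $q^{m-1}$ of row $m$. Moreover $T_{\nu_m-1}(N)=T_h(N)$ is a line.
\item If $\nu_m=h$, then $N$ has at least $q^m+q^{m-1}$ low maximal submodules and no low cover of the same rank.
\item If $Y$ is a cover of $N$ of row $m$, then $T_{\nu_m}(N)$ is a plane. The direction of $Y$ lies in this plane but not in $T_{\nu_m-1}(N)$. The module $Y$ has rank $m+1$ and last part $h$, and $Y[\pi^h]=N[\pi^h]$.
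\end{enumerate}
\end{lemma}

\begin{proof}
A maximal submodule is low if and only if its column is at most $\nu_{m+1}$.
So there are $[m+b]-[\nu'_{\nu_{m+1}+1}]$ of them.
Here $\nu'_{\nu_{m+1}+1}\leq m$, with equality if and only if $\nu_m>\nu_{m+1}$.
In that case $[m]-[\nu'_{\nu_m+1}]\geq q^{m-1}$ maximal submodules have row $m$.

A cover is low if and only if its column is at most $\nu_m$.
A cover of row $m$ has column $\nu_m+1$, and it can only exist if $\nu'_{\nu_m+1}=m-1$.
The remaining claims now follow from Lemma~\ref{lem:count}$(iii)$ and the dimension formula for $T_v(N)$.
\end{proof}

\subsection{Flows and Matchings}

For a set $\cZ$ of submodules let $\partial\cZ$ be the set of all maximal submodules of members of $\cZ$.
We call $\cZ$ \emph{matchable} if there is an injective map sending each $Y\in\cZ$ to a maximal submodule of $Y$.
By Hall's theorem \cite{Hall} this means $|\partial\cZ'|\geq|\cZ'|$ for all $\cZ'\subset\cZ$.

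\begin{defn}
Let $f$ assign non-negative real weights to the edges $(Y,N)$ with $Y\in\cZ$.
The \emph{outflow} at $Y$ is $\sum_Nf(Y,N)$, and the \emph{load} at $N$ is $\sum_Yf(Y,N)$.
We call $f$ a \emph{flow on $\cZ$} if the outflow at each $Y\in\cZ$ is at least $1$ and every load is at most $1$.
\end{defn}

Summing a flow over the edges that start in $\cZ'$ gives Hall's inequality.
Hence a set which carries a flow is matchable.

Let $K$ be the fraction field of $R$.
Using a decomposition of $M$ into cyclic modules, fix a non-degenerate symmetric bilinear form $M\times M\to K/R$.
Then $N\mapsto N^\perp$ is an order-reversing involution of $\cL(M)$, and $N^\perp\cong M/N$.
We also use Butler's theorem \cite{Butler} that $|\cL_j(M)|-|\cL_{j-1}(M)|$ is a polynomial in $q$ with non-negative coefficients for $j\leq n/2$.
It is stated for $p$-groups, but these polynomials are the same for all $R$, see \cite[Chapter II]{Macdonald}.
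So $\cL_{\lfloor n/2\rfloor}(M)$ is a largest level.

\begin{lemma}
\label{lem:criterion}
If the set of submodules of length greater than $n/2$ is matchable, then $\cL(M)$ is Sperner.
If $\cL_{\lfloor n/2\rfloor+1}(M)$ is not matchable, then $\cL(M)$ is not Sperner.
\end{lemma}

\begin{proof}
Put $j\coloneqq\lfloor n/2\rfloor$.
In the first case, duality also gives an injective map sending each submodule of length less than $j$ to a cover.
Iterating the two maps defines a map $\cL(M)\to\cL_j(M)$ whose fibres are chains, and an antichain meets each fibre at most once.

In the second case choose $\cZ\subset\cL_{j+1}(M)$ with $|\partial\cZ|<|\cZ|$.
Then $\cZ\cup(\cL_j(M)\setminus\partial\cZ)$ is an antichain larger than $\cL_j(M)$.
\end{proof}

If $n$ is odd, a flow on the upper middle level has all loads exactly $1$, which leaves no room for estimates.
The next lemma allows us to omit some submodules.
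It combines two standard ideas: Hall's condition in a symmetric situation need only be tested on independent sets, cf.\ \cite{Tutte}, and there is a canonical set of maximal deficiency, cf.\ \cite{DM}.

\begin{lemma}
\label{lem:balanced}
Let $n=2j-1$.
Call $Y\in\cL_j(M)$ \emph{balanced} if it has a maximal submodule $N$ such that $N^\perp$ lies in the $\Aut(M)$-orbit of $Y$.
If the set of unbalanced members of $\cL_j(M)$ is matchable, then so is $\cL_j(M)$.
\end{lemma}

\begin{proof}
For $\cZ\subset\cL_j(M)$ put $d(\cZ)\coloneqq|\cZ|-|\partial\cZ|$.
We have
\[
d(\cZ_1\cup\cZ_2)+d(\cZ_1\cap\cZ_2)\geq d(\cZ_1)+d(\cZ_2).
\]
Hence the union $\cZ$ of all sets maximizing $d$ also maximizes $d$.
It is invariant under $\Aut(M)$, and we must show $d(\cZ)\leq0$.

Call $Y_1,Y_2\in\cL_j(M)$ adjacent if $Y_1^\perp\subset Y_2$.
This relation is symmetric, and the set of neighbours of $\cZ$ is $\Gamma\cZ\coloneqq\{N^\perp\mid N\in\partial\cZ\}$.
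It is invariant too, because $(gN)^\perp=(g^*)^{-1}N^\perp$, where $g^*$ is the adjoint of $g\in\Aut(M)$.
Therefore every balanced member of $\cZ$ lies in $\Gamma\cZ$.
So $\cZ_0\coloneqq\cZ\setminus\Gamma\cZ$ consists of unbalanced submodules, and $|\Gamma\cZ_0|\geq|\cZ_0|$ by assumption.
By symmetry $\Gamma\cZ_0$ is disjoint from $\cZ$.
We conclude
\[
|\partial\cZ|=|\Gamma\cZ|\geq|\cZ\setminus\cZ_0|+|\Gamma\cZ_0|\geq|\cZ|. \qedhere
\]
\end{proof}

\section{Two Obstructions}
\label{sec:obstructions}

Write $\sigma\coloneqq\lambda_1+\dots+\lambda_m$.
Both obstructions come from submodules with few generators.

\begin{prp}
\label{prp:first}
For $1\leq j\leq\sigma$ the level $\cL_j(M)$ is not matchable.
\end{prp}

\begin{proof}
Let $\cZ$ be the set of submodules of length $j$ and rank at most $m$.
It is non-empty, and each member has at most $[m]$ maximal submodules.
Let $N\in\partial\cZ$.
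If $\rk(N)<m$, then $N$ has at least $[m+1]$ covers of column $1$, and they all lie in $\cZ$.
If $\rk(N)=m$, then $N$ has a cover of rank $m$, and hence at least $q^{r-m}\geq q^m$ such covers by Lemma~\ref{lem:count}$(iv)$.
In both cases $N$ has more than $[m]$ covers in $\cZ$.
Counting edges gives $|\partial\cZ|<|\cZ|$.
\end{proof}

\begin{prp}
\label{prp:second}
If $r=2m+1$ and $\lambda_r\geq2$, then $\cL_{\sigma+1}(M)$ is not matchable.
\end{prp}

\begin{proof}
Let $\cZ$ be the non-empty set of submodules of type $(\lambda_1,\dots,\lambda_m,1)$.
Each member has $[m+1]$ maximal submodules.
Let $(Y,N)$ be an edge of column $v$ with $Y\in\cZ$.
All covers of $N$ of column $v$ lie in $\cZ$, and we count them.

For $v=1$ there are exactly $[m+1]$.
Let $v\geq2$, so that $\rk(N)=m+1$.
Since $M[\pi]\subset\pi M$, the space $T_1(N)$ lies in the image of $N\cap\pi M$.
If $v=2$, then $T_1(N)$ is a plane, and all its $q+1$ lines are directions of covers of column $2$.
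If $v\geq3$, then $T_1(N)$ is a line inside $T_{v-2}(N)$.
Together with the direction of $Y$ it spans a plane, in which the $q$ lines other than $T_1(N)$ are directions of covers of column $v$.
So for $v\geq2$ we find at least $q^{m+1}>[m+1]$ covers.

Edges of column $v\geq2$ do occur, hence counting edges gives $|\partial\cZ|<|\cZ|$.
\end{proof}

\section{The Uniform Weighting}
\label{sec:uniform}

Let $\rk(Y)>m$.
The \emph{uniform weighting} $u$ distributes a total weight $1$ equally over the low edges $(Y,N)$, and gives the other edges weight $0$.
For $0\leq b\leq m$ we record the inequality
\begin{equation}
\label{eq:rho}
\frac{[m-b]}{q^m[b+1]}<\rho_b\coloneqq\frac{1}{q^b(q^{b+1}-1)} .
\end{equation}
Note that $q\rho_1\leq1/(q+1)$, that $\rho_1\leq1/6$, and that $\rho_b\leq1/28$ for $b\geq2$.

\begin{lemma}
\label{lem:uniform}
Let $N$ have type $\nu$ and rank $m+b$, where $b\geq0$.
\begin{enumerate}[$(i)$]
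\item Each cover $Y$ of rank $m+b+1$ has $u(Y,N)\leq1/(q^m[b+1])$.
\item If $b\geq1$, the covers of rank $m+b$ contribute at most $q^{r-2m-b}$ to the load of $u$ at $N$.
\item If $b=1$, $r=2m+1$ and $\nu_m\leq\nu_{m+1}+1$, they contribute at most $q/(q+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(i)$ follows from Lemma~\ref{lem:rows}$(i)$.
By the same lemma there are at most $[b]\,q^{r-m-b}$ low covers of rank $m+b$, each of weight at most $1/(q^m[b])$.
This gives $(ii)$.
In $(iii)$ there are no such covers if $\nu_m=\nu_{m+1}$.
Otherwise there are at most $q^m$, and Lemma~\ref{lem:rows}$(iii)$ applies to each of them.
\end{proof}

Submodules of rank less than $m$ have no cover of rank greater than $m$.
Their load is zero for every weighting below, and we do not mention them again.

\subsection{Even Rank and Split Submodules}

\begin{prp}
\label{prp:even}
If $r=2m$, then $u$ is a flow on the set of submodules of rank greater than $m$.
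Its load at a submodule of rank $m$ is at most $[m]/q^m$.
\end{prp}

\begin{proof}
A submodule of rank $m+b$ has $[m-b]$ covers of larger rank.
So its load is at most $[m]/q^m<1$ if $b=0$, and at most $q^{-b}+\rho_b<1$ if $b\geq1$.
\end{proof}

Now let $M=H\oplus C$, where $\rk(H)=2m$ and $C=Re$ is cyclic of length $c$.
Let $\varphi\colon M\to C$ be the projection.
We call a submodule $Y$ \emph{split} if $\varphi(Y[\pi^c])=C$.
We also define
\[
\cD\coloneqq\{Y\in\cL(M)\mid Y[\pi]\subset H\},\qquad \eta\coloneqq[m]/q^{m+1}<1/2 .
\]
The set $\cD$ is closed under submodules and contains no split submodule.

\begin{prp}
\label{prp:split}
There is a flow on the set of split submodules of rank greater than $m+1$ whose load vanishes outside the split submodules.
Its load at a submodule of rank $m+1$ is at most $\eta$.
\end{prp}

\begin{proof}
For split $Y$ put $Y'\coloneqq Y\cap H$ and $E(Y)\coloneqq\{y\in Y[\pi^c]\mid\varphi(y)=e\}$.
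Then $E(Y)$ is a coset of $Y'[\pi^c]$, and $Y=Y'\oplus Ry$ for each $y\in E(Y)$.
Let $u$ be the uniform weighting of $\cL(H)$.
For an edge between split submodules with $\rk(Y')>m$ we set
\[
f(Y,N)\coloneqq u(Y',N')\,\frac{|E(N)|}{|E(Y)|},
\]
and we give all other edges weight $0$.

Fix $Y$ and a maximal submodule $N'$ of $Y'$.
The split $N\subset Y$ with $N\cap H=N'$ are the modules $N'\oplus Ry$ with $y\in E(Y)$, and their sets $E(N)$ partition $E(Y)$.
Hence the outflow at $Y$ is $1$.

Now fix $N$.
Since $Y=Y'+N$ is determined by $Y'$, the load at $N$ is at most the load of $u$ at $N'$.
If $\rk(N')=m$, all contributing edges $(Y',N')$ have column $1$, so $|E(N)|/|E(Y)|=1/q$.
Both claims follow from Proposition~\ref{prp:even}.
\end{proof}

Two observations will be used repeatedly.
First, by Lemma~\ref{lem:count}$(ii)$, a module $N\in\cD$ of rank $m+b$ has exactly $[m-b]$ covers of larger rank in $\cD$.
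Second, let $\psi\colon M\to C/\pi C\cong k$ be induced by $\varphi$.
It vanishes on $\pi M$.
So for each submodule $N$ it defines a linear form on $N/\pi N$, and \emph{every direction lies in the kernel of $\psi$}.

\subsection{Homocyclic Modules of Small Exponent}

\begin{prp}
\label{prp:homocyclic}
Let $\lambda=(a^{2m+1})$ with $a\in\{2,3\}$.
Then the set of submodules of length greater than $n/2$ is matchable.
\end{prp}

\begin{proof}
These submodules have length at least $ma+2$.
We omit those of type $(3^m,2)$ and show that $u$ is a flow on the others.
Let $N$ have length at least $ma+1$, type $\nu$ and rank $m+b$.
Then $b\geq1$, and the $[m+1-b]$ covers of larger rank contribute less than $q\rho_b$.

For $b\geq2$ the load is less than $q^{1-b}+q\rho_b<1$.
For $b=1$ and $\nu_m\leq\nu_{m+1}+1$ it is less than $q/(q+1)+q\rho_1\leq1$.
The only other possibility is $\nu=(3^m,1)$.
Then the low covers of the same rank have been omitted, and the load is less than $q\rho_1$.

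It remains to treat $a=3$ and $j=3m+2$, where $n=2j-1$.
By the theory of elementary divisors, submodules of the same type in a homocyclic module are conjugate under $\Aut(M)$.
A submodule of type $(3^m,2)$ contains a submodule $N$ of type $(3^m,1)$, and $N^\perp\cong M/N$ has type $(3^m,2)$.
Thus the omitted submodules are balanced, and Lemma~\ref{lem:balanced} applies.
\end{proof}

\section{A Summand of Length One}
\label{sec:one}

In this section $M=H\oplus C$ with $\rk(H)=2m$ and $C$ simple.
On $\cD$ the uniform weighting can only overload submodules of rank $m+1$.
We remove the excess by moving some weight to edges of row $m$.

\begin{prp}
\label{prp:one}
There is a flow on $\{Y\in\cD\mid\rk(Y)>m\}$ whose load at each submodule of rank $m$ is at most $[m]/q^m$.
\end{prp}

\begin{proof}
Put $\tau\coloneqq q\rho_1/(q-1)$, so that $q\tau\leq2/3$.
Call $Y\in\cD$ \emph{special} if it has rank $m+1$, its type $\mu$ satisfies $\mu_m>\mu_{m+1}$, and $Y[\pi^{\mu_{m+1}}]\not\subset H$.
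A special $Y$ distributes weight $1-\tau$ equally over its low edges and weight $\tau$ equally over its edges of row $m$.
All other $Y$ use $u$.
Every outflow is $1$.

Let $N\in\cD$ have type $\nu$ and rank $m+b$.
If $b=0$, the load is at most $[m]/q^m$.
If $b\geq2$, it is at most $q^{1-b}+\rho_b<1$ by Lemma~\ref{lem:uniform} and \eqref{eq:rho}.
So let $b=1$ and $h\coloneqq\nu_{m+1}$.
The covers of rank $m+2$ contribute less than $\rho_1$.
We show that those of rank $m+1$ contribute at most $1-\rho_1$.

\emph{Case 1: $N[\pi^h]\not\subset H$.}
Then $\psi$ is non-zero on $T_h(N)$.
By Lemma~\ref{lem:rows} there is no low cover of rank $m+1$, and at most one line of $T_{\nu_m}(N)$ is the direction of a cover of row $m$.
So there are at most $q^m$ covers of row $m$, each of weight at most $\tau/q^{m-1}$.
They contribute at most $q\tau\leq2/3<1-\rho_1$.

\emph{Case 2: $N[\pi^h]\subset H$.}
By Lemma~\ref{lem:rows}$(iv)$ no cover of row $m$ is special, so only low covers contribute.
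If $\nu_m\leq h+1$, they contribute at most $q/(q+1)\leq1-\rho_1$ by Lemma~\ref{lem:uniform}$(iii)$.

Let $\nu_m\geq h+2$.
If low covers of rank $m+1$ exist, they are the $q^m$ modules $N+R(x+z)$ of Lemma~\ref{lem:count}$(iv)$.
Their column is $h+1$, so we may take $\pi^{h+1}x=0$.
Such a cover is special whenever $\varphi(x+z)\neq0$.
Since $\varphi$ vanishes on $N[\pi]$ but not on $M[\pi]$, this happens for a proportion $(q-1)/q$ of them.
Their total weight is therefore at most $1-\tau(q-1)/q=1-\rho_1$.
\end{proof}

\matching*

\begin{proof}
Since $C$ is simple, each submodule is either split or belongs to $\cD$.
If $Y$ is split, then $\rk(Y)=\rk(Y\cap H)+1$.
If $Y\in\cD$, then $Y$ and $Y\cap H$ have the same socle and hence the same rank.
The flows of Propositions~\ref{prp:split} and~\ref{prp:one} load disjoint sets of submodules.
So their sum is a flow on the set of all $Y$ with $\rk(Y\cap H)>m$.
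\end{proof}

\begin{prp}
\label{prp:families}
Let $\lambda$ be one of $(a^{2m},1)$, $(a+1,a^{2m-1},1)$ or, for $a\geq2$, $(a^{2m-1},a-1,1)$.
Then the set of submodules of length greater than $n/2$ is matchable.
\end{prp}

\begin{proof}
First let $H$ have type $(a^{2m})$, so that $n=2ma+1$.
If $\ell(Y)\geq ma+2$, then $\ell(Y\cap H)>ma$ and hence $\rk(Y\cap H)>m$.
Theorem~\ref{thm:matching} handles these levels.

Let $\ell(Y)=ma+1$ and $\rk(Y\cap H)\leq m$.
Then $X\coloneqq Y\cap H$ has type $(a^m)$, so it is a direct summand of $H$.
As $\rk(Y)>m$, there is $z\in Y[\pi]\setminus H$, and we have $Y=X\oplus Rz$ and $M=H\oplus Rz$.
Thus $Y$ is a direct summand of $M$ of type $(a^m,1)$.
The same holds for $X^\perp$, because $X$ is a direct summand of $M$ and $X^\perp\cong M/X$.
By the Krull--Schmidt theorem $Y$ and $X^\perp$ are conjugate under $\Aut(M)$, so $Y$ is balanced.
Theorem~\ref{thm:matching} and Lemma~\ref{lem:balanced} now show that $\cL_{ma+1}(M)$ is matchable.

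A module of type $(a^{2m-1},a-1,1)$ has length $2ma$ and embeds in a module of type $(a^{2m},1)$.
We restrict the matching just found.

Finally let $M$ have type $(a+1,a^{2m-1},1)$, and consider the submodules of length at least $ma+2$.
The module $S\coloneqq\pi^aM$ is simple, and both $M/S$ and $M[\pi^a]$ have type $(a^{2m},1)$.
We match the submodules containing $S$ inside $\cL(M/S)$, where they have length at least $ma+1$.
The others lie in $M[\pi^a]$, and we match them there.
The images of the first kind contain $S$ and those of the second kind do not, so the combined map is injective.
\end{proof}

\section{A Summand of Length Two}
\label{sec:two}

Now let $M=H\oplus C$, where $H$ has type $(a^{2m})$ with $a\geq3$, and $C\cong R/\pi^2$.
Then $n=2ma+2$, and we need a flow on the submodules of length at least $ma+2$.
Only submodules of length at least $ma+1$ receive a load, and these have rank at least $m+1$.

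\subsection{Submodules with Socle in $H$}

The excess now has to be moved along edges of row $m$ twice before it meets spare capacity.
We use the constants
\[
\varepsilon\coloneqq\frac{q-1}{q^3+q^2-1},\qquad
\theta\coloneqq\frac{q\varepsilon}{q-1},\qquad
\varepsilon_1\coloneqq\frac{[m]}{q^{m-1}}\,\varepsilon,\qquad
\varepsilon_h\coloneqq\varepsilon\ \text{ for }h\geq2 .
\]
They satisfy $\varepsilon\leq1/11$ and $\varepsilon_1\leq2\varepsilon$, as well as
\begin{equation}
\label{eq:constants}
(q+1)\varepsilon+q^2\theta=1,\qquad
\frac{1}{q^2(q+1)}\leq\varepsilon,\qquad
\frac{4}{11q^2(q-1)}\leq\varepsilon .
\end{equation}
The last inequality is an equality for $q=2$.
For $q\geq3$ it follows from $4(q+1)\leq11(q-1)^2$.

\begin{prp}
\label{prp:twoD}
There is a flow on $\{Y\in\cD\mid\ell(Y)\geq ma+2\}$.
\end{prp}

\begin{proof}
All submodules in this proof belong to $\cD$.
We write $\mu$ for the type of $Y$ and $\nu$ for the type of $N$.

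\emph{Step 1: Submodules $Y$ of rank at least $m+2$.}
Suppose $\rk(Y)=m+2$ and $\mu_{m+1}>\mu_{m+2}=1$.
Then $Y$ has $q^{m+1}$ edges of column $1$ and at least $q^m$ other low edges.
We distribute weight $4/11$ equally over the former and $7/11$ equally over the latter.
All other $Y$ of rank at least $m+2$ use $u$.

Let $\rk(N)=m+b$.
For $b\geq3$ the load at $N$ is at most $q^{1-b}+\rho_b<1$.
For $b=2$ there are at most $(q+1)q^{m-1}$ low covers of the same rank, each of weight at most $7/(11q^m)$.
So the load is at most
\[
\frac{7(q+1)}{11q}+\rho_2\leq\frac{21}{22}+\frac1{28}<1 .
\]
For $b=1$ let $h$ be the last part of $N$.
The $[m-1]$ covers of rank $m+2$ contribute at most
\[
\frac{4\,[m-1]}{11\,q^{m+1}}\quad\text{if }h\geq2,
\qquad
\frac{[m-1]}{q^m(q+1)}\leq\frac{[m]}{q^{m+1}(q+1)}\quad\text{if }h=1 .
\]
By \eqref{eq:constants} this is at most $\varepsilon_h$ in both cases.

\emph{Step 2: Weights for $Y$ of rank $m+1$.}
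For a submodule $X$ of rank $m+1$ and type $\xi$ put
\[
\kappa(X)\coloneqq\ell\bigl(\varphi(X[\pi^{\xi_{m+1}}])\bigr)\in\{0,1,2\}.
\]
Thus $\kappa(X)=2$ if and only if $\psi$ is non-zero on $T_{\xi_{m+1}}(X)$.
In that case $\xi_{m+1}\geq3$, since $X$ is not split.
We call $X$ \emph{exposed} if $\psi$ vanishes on $T_{\xi_m}(X)$.

Let $Y$ have rank $m+1$ and last part $g$.
Since $\ell(Y)\geq ma+2$ we have $g\geq2$, and $g=2$ forces $\mu=(a^m,2)$.
We give a low edge $(Y,N)$ the weight $\alpha/q^m$ and an edge of row $m$ the weight $\beta/q^{m-1}$, according to the following table.
All entries are non-negative, and all other edges get weight $0$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
 & \text{condition on }Y & \alpha & \beta\\ \hline
\mathrm{(A)} & \kappa(Y)=2 & 1-\varepsilon-q^2\theta\ \text{ if $N$ is exposed} & \varepsilon+q\theta\\
 & & 1-\varepsilon\ \text{ otherwise} & \\
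\mathrm{(B)} & \kappa(Y)\leq1,\ \mu_m\leq g+1 & 1-\varepsilon_{g-1} & \varepsilon\\
\mathrm{(C)} & \kappa(Y)=1,\ \mu_m\geq g+2 & 1-q\varepsilon_{g-1}/(q-1) & \theta\\
\mathrm{(D)} & \kappa(Y)=0,\ \mu_m\geq g+2 & 1 & 0
\end{array}
\]

\emph{Step 3: The outflows.}
We claim that in case (A) at most $q^{m-1}$ low maximal submodules $N$ of $Y$ are exposed.
The space $T\coloneqq T_{\mu_m}(Y)$ has dimension at least $2$, and $\psi$ is non-zero on it.
Since $\nu_m=\mu_m$, the image of $N[\pi^{\nu_m}]$ in $Y/\pi Y$ is $T\cap(N/\pi Y)$.
If $N$ is exposed, the hyperplane $N/\pi Y$ therefore meets $T$ exactly in $T\cap\ker\psi$.
There are $q^{m+1-\dim T}\leq q^{m-1}$ such hyperplanes, which proves the claim.

Suppose $\mu_m>g$.
There are $q^m$ low edges.
There are at least $q^{m-1}$ edges of row $m$, and exactly $[m]$ if $g=2$.
So there are always at least $q^{m-1}\varepsilon_{g-1}/\varepsilon$ of them, and the outflow is at least $1$ in cases (B), (C) and (D).
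In case (A) it is at least $(1-\varepsilon-q\theta)+(\varepsilon+q\theta)=1$ by the claim.

Suppose $\mu_m=g$.
Then $g\geq3$, we are in case (A) or (B), and there are at least $q^m+q^{m-1}$ low edges.
By the claim and \eqref{eq:constants} the outflow is at least
\[
\frac{q+1}{q}(1-\varepsilon)-q\theta=1 .
\]

\emph{Step 4: The remaining loads.}
Let $N$ have rank $m+1$ and last part $h$.
By Step 1 we must show that its covers of rank $m+1$ contribute at most $1-\varepsilon_h$.
If $h=1$, then $\nu=(a^m,1)$ and $\kappa(N)=0$.
So $\varepsilon_h=\varepsilon$ except possibly in Case~4 below.
By Lemma~\ref{lem:rows}$(iv)$, a cover $Y$ of row $m$ has $g=h$, $\mu_m=\nu_m+1$ and $\kappa(Y)=\kappa(N)$.
Each direction belongs to $q^m$ covers.

\emph{Case 1: $\kappa(N)=2$.}
As $\psi$ is non-zero on $T_h(N)$, there is no low cover of rank $m+1$, and the covers of row $m$ have at most one direction.
They contribute at most $q(\varepsilon+q\theta)=1-\varepsilon$.

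\emph{Case 2: $\kappa(N)\leq1$ and $\nu_m=h$.}
There is no low cover of rank $m+1$.
The covers of row $m$ fall under (B) and have at most $q+1$ directions.
They contribute at most $q(q+1)\varepsilon$.
This is less than $1-\varepsilon$, because $(q^2+q+1)\varepsilon=(q^3-1)/(q^3+q^2-1)$.

In the remaining cases $\nu_m>h$.
If low covers of rank $m+1$ exist, they are $q^m$ modules $Y=N+R(x+z)$ with $g=h+1$ and $\mu_m=\nu_m$.
Here $\pi^{h+1}x=0$, and the class of $\pi x$ spans $T_h(N)$.
It follows that
\[
N[\pi^h]=R\pi x+\pi\bigl(N[\pi^{h+1}]\bigr)=\pi\bigl(Y[\pi^{h+1}]\bigr).
\]
Hence $\kappa(Y)=2$ if $\kappa(N)=1$, and $\kappa(Y)\leq1$ if $\kappa(N)=0$.

\emph{Case 3: $\kappa(N)=1$ and $\nu_m>h$.}
The low covers fall under (A), so they contribute at most $1-\varepsilon$.
Suppose there is also a cover of row $m$.
Its direction and the line $T_h(N)$ span the plane $T_{\nu_m}(N)$, and $\psi$ vanishes on both.
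So $N$ is exposed, and the low covers contribute at most $1-\varepsilon-q^2\theta$.
The covers of row $m$ fall under (C) and have at most $q$ directions.
They contribute at most $q^2\theta$.

\emph{Case 4: $\kappa(N)=0$ and $\nu_m>h$.}
The covers of row $m$ fall under (D) and contribute nothing.
If $\nu_m\leq h+2$, the low covers fall under (B) and contribute at most $1-\varepsilon_h$.
If $\nu_m\geq h+3$, they fall under (C) or (D), and under (C) whenever $\varphi(x+z)\neq0$.
Since $\varphi(N[\pi])=0$ and $\varphi(M[\pi])=\pi C$, this holds for a proportion at least $(q-1)/q$ of them.
So they again contribute at most $1-\varepsilon_h$.
\end{proof}

\subsection{The Remaining Submodules}

\begin{prp}
\label{prp:two}
Let $\lambda=(a^{2m},2)$ with $a\geq3$.
Then the set of submodules of length greater than $n/2$ is matchable.
\end{prp}

\begin{proof}
Let $\cE$ be the set of submodules which are neither split nor in $\cD$.
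We define weights for all $Y$ of length at least $ma+2$.
On $\cD$ we use Proposition~\ref{prp:twoD}, and on the split submodules of rank greater than $m+1$ we use Proposition~\ref{prp:split}.

For $\cE$ we pass to quotients with a simple summand.
Let $z\in M[\pi]\setminus H$.
Then $z=\pi e'$ for some $e'$ with $M=H\oplus Re'$, so $M/Rz\cong H\oplus k$.
Let $f_z$ be the flow of Proposition~\ref{prp:one} for this module.

Let $Y\in\cE$ and $z\in Y[\pi]\setminus H$.
Since $Y$ is not split we have $z\notin\pi Y$, so $Rz$ is a direct summand of $Y$.
Thus $Y/Rz$ has rank $\rk(Y)-1$, and its socle $Y[\pi]/Rz$ lies in the image of $H$.
Its rank exceeds $m$, because its length exceeds $ma$.
Hence we may define
\[
f(Y,N)\coloneqq\frac{1}{|Y[\pi]\setminus H|}\sum_{z\in N[\pi]\setminus H}f_z(Y/Rz,N/Rz).
\]
The outflow at $Y$ is an average of outflows of the $f_z$, so it is at least $1$.
Only members $N$ of $\cE$ receive a load.
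This load is at most $1$, since $N[\pi]\setminus H\subset Y[\pi]\setminus H$.
If $\rk(N)=m+1$, then $N/Rz$ has rank $m$ and every contributing $Y$ has rank $m+2$.
In that case $|Y[\pi]\setminus H|=q\,|N[\pi]\setminus H|$, and the load is at most $[m]/q^{m+1}=\eta$.

There remain the split submodules $Y$ of rank $m+1$, which have type $(a^m,2)$.
Such a $Y$ has $q^m$ edges of column $2$ and $[m]$ edges of column $a$.
We give the former the weight $(1-\eta)/q^m$ and the latter the weight $1/q^{m+1}$.
The outflow is $1$.

If $(Y,N)$ has column $2$, then $N$ contains $Y[\pi]$, so $N\notin\cD$.
Its type $(a^m,1)$ has no part equal to $2$, so $N$ is not split, and hence $N\in\cE$.
It has at most $q^m$ covers of type $(a^m,2)$, so its total load is at most $\eta+(1-\eta)=1$.

If $(Y,N)$ has column $a$, then $N$ contains $Y[\pi^2]$, so it is split of rank $m+1$.
Its covers of type $(a^m,2)$ have row $m$.
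They have only one direction, because $\psi$ is non-zero on the plane $T_{a-1}(N)$.
So the total load at $N$ is at most $\eta+1/q<1$.
We have obtained a flow.
\end{proof}

\section{The Classification}
\label{sec:classification}

\smallfactor*

\begin{proof}
As before we may assume $m\geq1$.
We have
\[
\delta(\lambda)=\sum_{i=1}^{2m-1}\min(i,2m-i)\,(\lambda_i-\lambda_{i+1}).
\]
So $\delta(\lambda)=0$ means that the first $2m$ parts are $(a^{2m})$ for some $a$.
Likewise $\delta(\lambda)=1$ means that they are $(a+1,a^{2m-1})$ or $(a^{2m-1},a-1)$.

Assume $(i)$ or $(ii)$.
By Lemma~\ref{lem:criterion} it suffices to match the submodules of length greater than $n/2$.
If $r$ is even, then $\lambda=(a^{2m})$, these submodules have rank greater than $m$, and Proposition~\ref{prp:even} applies.
If $r$ is odd and $\lambda_r=1$, we use Proposition~\ref{prp:families}.
If $\lambda=(a^{2m},2)$, we use Proposition~\ref{prp:homocyclic} for $a=2$ and Proposition~\ref{prp:two} for $a\geq3$.

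Now assume that neither condition holds.
Put $c\coloneqq\lambda_r$ if $r$ is odd and $c\coloneqq0$ if $r$ is even, so that $n=2\sigma+c-\delta(\lambda)$.
If $\delta(\lambda)>c$, then $\lfloor n/2\rfloor+1\leq\sigma$ and Proposition~\ref{prp:first} applies.
Otherwise $c=2$ and $\delta(\lambda)\in\{1,2\}$.
Then $\lfloor n/2\rfloor+1=\sigma+1$ and Proposition~\ref{prp:second} applies.
In both cases $\cL_{\lfloor n/2\rfloor+1}(M)$ is not matchable, so $\cL(M)$ is not Sperner by Lemma~\ref{lem:criterion}.
\end{proof}

\smallexponent*

\begin{proof}
By Theorem~\ref{thm:main} only $\lambda=(3^r)$ with $r\geq2$ remains, and here $\delta(\lambda)=0$.
The submodules of length greater than $n/2$ form a matchable set, by Proposition~\ref{prp:even} if $r$ is even and by Proposition~\ref{prp:homocyclic} if $r$ is odd.
Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\begin{rem}
The hypothesis $\lambda_r\leq2$ in Theorem~\ref{thm:main} was only used in odd rank.
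For odd rank and $\lambda_r\geq3$, Section~\ref{sec:obstructions} still shows that a Sperner lattice must have $\delta(\lambda)\leq\lambda_r-2$.
We do not claim that this condition is sufficient.
\end{rem}

\end{document}
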